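\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\qed}{$\Box$\medskip}

\begin{document}
\title{A square-root law for the eventual log-concavity\\ of the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The waiting time $T[\mu]$ of a probability measure $\mu$ on $\R^n$ is the time that the heat flow needs to make $\mu$ log-concave.
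By Pr\'ekopa's theorem it is subadditive under convolution.
We prove that waiting times in fact add in quadrature:
$T[\mu_1*\dots*\mu_N]\le 28\,(\sum_iT[\mu_i]^2)^{1/2}$ for arbitrary measures in every dimension.
The inequality is optimal up to the constant, even if log-concavity is weakened to quasi-concavity.
It gives the sharp dimension-free rate $N^{-1/2}$ for the creation of log-concavity in the central limit theorem.
A version with curvature gives the exact leading term of the waiting time for $F$-concavity.
\end{abstract}

\section{Introduction}
Consider the Cauchy problem
$$
\partial_tu=\Delta u\quad\mbox{in}\quad\R^n\times(0,\infty),\qquad u(\cdot,0)=\mu,
$$
where $n\ge1$ and $\mu$ is a Borel probability measure on $\R^n$. Its solution is
\begin{equation}\label{1.1}
(e^{t\Delta}\mu)(x)=(4\pi t)^{-\frac n2}\int_{\R^n}e^{-\frac{|x-y|^2}{4t}}\,\mu(dy).
\end{equation}
If $\mu$ has compact support, then $e^{t\Delta}\mu$ is log-concave for all large $t$. This was observed by Lee and V\'azquez \cite{LV}.
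Ishige, Salani, and Takatsu \cite{IST} found stronger concavity properties that appear in finite time,
and Ishige \cite{I} classified such properties in terms of $F$-concavity.
Eventual concavity is also known for the porous medium equation \cite{LV}, the $p$-Laplace evolution \cite{LPV}, and the Fisher--KPP equation \cite{LZ}.

In this paper we ask how long one has to wait.
We determine, up to a universal constant, how the waiting time behaves under convolution of the initial data.
No assumption is made on the support, the regularity, or the dimension.

\subsection{Waiting times and convolutions}
\begin{definition}
The waiting time of a probability measure $\mu$ on $\R^n$ is
$$
T[\mu]:=\inf\{t>0\,:\,\mbox{$e^{t\Delta}\mu$ is log-concave in $\R^n$}\}\in[0,\infty].
$$
\end{definition}
The heat flow preserves log-concavity \cite{BL,P}. Hence $e^{t\Delta}\mu$ is log-concave for every positive $t\ge T[\mu]$.
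The number $T[\mu]$ measures the failure of log-concavity of $\mu$, and it is multiplied by $\lambda^2$ when $\mu$ is dilated by $\lambda$.
Here are some examples.
\begin{itemize}
\item[(E1)] If $\mu$ is log-concave, then $T[\mu]=0$.
\item[(E2)] If $\mu$ is supported in a ball of radius $R$, then $T[\mu]\le R^2/2$ (see \cite{BGMZ}).
\item[(E3)] If $\mu$ has density $e^{-V-H}$, where $\nabla^2V\ge\lambda I$ with $\lambda>0$ and $H$ is $L$-Lipschitz, then
$T[\mu]\le\frac12(L/\lambda+\lambda^{-1/2})^2$. This is due to Brigati and Pedrotti \cite{BP}, who also showed that no condition on the decay of the tails implies $T[\mu]<\infty$. See \cite{CCE} for related estimates.
\item[(E4)] $T[\mu\otimes\nu]=\max\{T[\mu],T[\nu]\}$. For instance, the uniform measure on $\{-1,1\}^n$ has waiting time $1/2$, although it lies on a sphere of radius $\sqrt n$.
\end{itemize}
Convolution preserves log-concavity by Pr\'ekopa's theorem \cite{P}. Giving each factor its own share of the time, we obtain
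\begin{equation}\label{1.2}
T[\mu_1*\dots*\mu_N]\le T[\mu_1]+\dots+T[\mu_N].
\end{equation}
For the normalized sum of $N$ independent copies of a random vector, \eqref{1.2} says only that the waiting time does not increase.
The central limit theorem suggests that it should tend to zero. This leads to the following question.
\begin{itemize}
\item[(Q)] Does convolution reduce the failure of log-concavity? What is the optimal dimension-free form of \eqref{1.2}?
\end{itemize}
The earlier results that we know in this direction concern special measures on the line.
Odlyzko and Richmond \cite{OR} proved log-concavity of high convolution powers of finitely supported lattice distributions, under conditions at the ends of the support.
The local Cram\'er theorems of \cite{GOVW,MO} do the same for regular bounded perturbations of uniformly log-concave densities.
Mikulincer and Sohn \cite{MS} obtained closely related covariance estimates for a real weighted sum of independent signs.
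All of these rest on Gaussian approximation of the sum.
Such an approximation is not available when the dimension is much larger than $N$.

\subsection{Main results on log-concavity}
Our first theorem answers question (Q). We use the convention $1/\infty=0$.
\begin{theorem}\label{T1}
Let $n,N\ge1$, and let $\mu_1,\dots,\mu_N$ be probability measures on $\R^n$. Then
\begin{equation}\label{1.3}
T[\mu_1*\dots*\mu_N]\le 28\Big(\sum_{i=1}^NT[\mu_i]^2\Big)^{1/2}.
\end{equation}
More precisely, assume that $t_i>0$ and $\alpha_i\in(0,\infty]$ satisfy
\begin{equation}\label{1.4}
-\nabla^2\log e^{t_i\Delta}\mu_i\ge\frac{1}{2t_i+\alpha_i}I\quad\mbox{in $\R^n$},\qquad i=1,\dots,N.
\end{equation}
Then, for every $t\ge28(\sum_it_i^2)^{1/2}$,
\begin{equation}\label{1.5}
-\nabla^2\log e^{t\Delta}(\mu_1*\dots*\mu_N)\ge\frac1{2t+\alpha_1+\dots+\alpha_N}I\quad\mbox{in $\R^n$}.
\end{equation}
\end{theorem}
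Equality holds in \eqref{1.4} and \eqref{1.5} when $\mu_i$ is Gaussian with covariance $\alpha_iI$.
For $t\ge\sum_it_i$, inequality \eqref{1.5} is the classical result of Brascamp and Lieb \cite{BL}.
Theorem~\ref{T1} replaces the $\ell^1$ norm of $(t_i)$ by its $\ell^2$ norm, and loses nothing in the curvature.

The $\ell^2$ norm is the right quantity for every sequence $(t_i)$.
Recall that a function is quasi-concave if its superlevel sets are convex.
\begin{theorem}\label{T2}
There is a universal constant $c>0$ with the following property.
For any $N\ge1$ and $t_1,\dots,t_N>0$, there exist $n\ge1$ and probability measures $\mu_i$ on $\R^n$ with $T[\mu_i]\le t_i$ such that
$e^{t\Delta}(\mu_1*\dots*\mu_N)$ is not quasi-concave at $t=c\,(\sum_it_i^2)^{1/2}$.
\end{theorem}
Thus the same square-root law governs every concavity property between quasi-concavity and log-concavity.
For equal factors we obtain a central limit theorem for log-concavity. We write $\mu^{*N}$ for the $N$-fold convolution of $\mu$.
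\begin{corollary}\label{C1}
Let $\mu$ be a probability measure on $\R^n$ with $T[\mu]<\infty$.
\begin{itemize}
\item[{\rm(1)}] If $X_1,\dots,X_N$ are independent with law $\mu$, then the law of $N^{-1/2}\sum_iX_i$ has waiting time at most $28\,T[\mu]/\sqrt N$.
\item[{\rm(2)}] If $\tau>0$ and $f=e^{\tau\Delta}\mu$, then $f^{*N}$ is log-concave for every $N\ge(28\,T[\mu]/\tau)^2$.
\item[{\rm(3)}] Both orders are optimal among dimension-free bounds. For every large $N$ there are $n$ and a probability measure $\nu$ on $\R^n$ with $T[\nu]\le1$ and $T[\nu^{*N}]\ge\sqrt N/4$.
\end{itemize}
\end{corollary}
\begin{remark}\rm
(1) If all $\alpha_i$ are finite, then \eqref{1.5} and Caffarelli's contraction theorem \cite{C} show that $e^{t\Delta}(\mu_1*\dots*\mu_N)$ is a $1$-Lipschitz image of the Gaussian measure with covariance $(2t+\sum_i\alpha_i)I$.

(2) In Theorem~\ref{T2} the dimension is allowed to depend on the $t_i$.
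We do not claim that \eqref{1.3} is optimal in a fixed dimension or within special classes of measures, and we have not optimized the constant $28$.
\end{remark}

\subsection{Main result on $F$-concavity}
We use the setting of \cite{I}. Let $a\in(0,\infty)$, and let $F\in C^2((0,a))$ satisfy $F'>0$. Set $F(0)=-\infty$.
A function $f$ on $\R^n$ is $F$-concave if it takes values in $[0,a)$ and $F(f)$ is concave. Put
$$
{\mathcal F}(r):=F(ae^{-r}),\qquad\kappa_F(r):=-r\frac{{\mathcal F}''(r)}{{\mathcal F}'(r)},\qquad\kappa_F^*:=\limsup_{r\to\infty}\kappa_F(r).
$$
By \cite[Theorem~1.2]{I}, the heat flow of nontrivial, nonnegative, bounded data with compact support is eventually $F$-concave if $\kappa_F^*<1/2$, and it is not if $\kappa_F^*>1/2$.
The curvature in \eqref{1.5} is precise enough to give an asymptotically exact form of this threshold.

Fix $R>0$. Let $T_F(N,n)$ be the infimum of those $T>0$ for which $e^{t\Delta}(\mu_1*\dots*\mu_N)$ is $F$-concave whenever $t\ge T$ and each $\mu_i$ is a probability measure supported in a closed ball of radius $R$ in $\R^n$.
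\begin{theorem}\label{T3}
Let $\kappa:=\max\{\kappa_F^*,0\}$. Then, uniformly in $n$,
$$
\lim_{N\to\infty}\frac{T_F(N,n)}{NR^2}=
\begin{cases}
\dfrac{\kappa}{1-2\kappa}&\mbox{if }\kappa<1/2,\\[6pt]
\infty&\mbox{if }\kappa\ge1/2.
\end{cases}
$$
\end{theorem}
For $\beta$-log-concavity, that is, for $F(r)=-(-\log r)^\beta$ and $a=1$, we have $\kappa_F\equiv1-\beta$.
The limit is then $(1-\beta)/(2\beta-1)$ for $1/2<\beta\le1$.
In this scale, log-concavity is the strongest property that appears in time $o(N)$.
\medskip

We now describe the proof of Theorem~\ref{T1}.
The Hessian of $\log e^{t\Delta}(\mu_1*\dots*\mu_N)$ is expressed by the covariance of $N$ particles with the interaction $\exp(-|\sum_ix_i|^2/4t)$.
Each pair is coupled with strength of order $1/t$. For $t_i\approx1$ and $t\approx\sqrt N$ the total coupling $N/t$ is large, so the system is not a small perturbation of a product.
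However, the first-order part of the interaction has a favorable sign.
We keep that part exactly and estimate only the second-order part, whose total size is $N/t^2$.
The examples in Theorem~\ref{T2} show that this second-order part can really destroy log-concavity.

To carry this out, we expand the square of the generator of the heat-bath dynamics into contributions of pairs.
Such Bochner-type expansions are a known tool; see Boudou, Caputo, Dai Pra, and Posta \cite{BCDP}.
Keeping the sign of the interaction matrix is an idea of Helffer \cite{H} and Ledoux \cite{L} for smooth scalar spins.
We also use an auxiliary Gaussian variable to separate two particles, in the spirit of \cite{BB}.
The new ingredient is Proposition~\ref{P1}, a dimension-free inequality for two particles which may be singular.
Its error is of second order in the coupling, and it is controlled by the deficits in the one-particle covariance bounds.
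This last feature is essential, because \eqref{1.4} leaves no room for any other loss.

Section~2 contains facts on tilted measures and a one-particle estimate.
In Section~3 we prove the covariance inequalities for two and for $N$ particles.
Theorems~\ref{T1} and \ref{T2} and Corollary~\ref{C1} are proved in Section~4, and Theorem~\ref{T3} in Section~5.

\section{Preliminaries}
We write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product and $|M|$ for the Hilbert--Schmidt norm of a matrix $M$.
For random variables we set $(f,g):=\E[fg]$ and $\|f\|^2:=\E|f|^2$. For a random vector $W$ we set $\Var W:=\E|W-\E W|^2$.
The letter $Z$ denotes a standard Gaussian vector in $\R^n$, independent of the other given variables.
We write $\gamma_s$ for the density of $\sqrt sZ$, so that $e^{t\Delta}\mu=\mu*\gamma_{2t}$.

\subsection{Tilted measures}
We use three classical facts; see \cite{P} and \cite[Section~4]{BL}.
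\begin{itemize}
\item[(P1)] The marginals of a log-concave function are log-concave.
\item[(P2)] If a positive $C^2$ probability density $f$ satisfies $-\nabla^2\log f\ge\alpha^{-1}I$ with $\alpha\in(0,\infty]$, then $-\nabla^2\log(f*\gamma_s)\ge(\alpha+s)^{-1}I$ for $s>0$.
\item[(P3)] If $Y$ has such a density with $\alpha<\infty$, then the Poincar\'e inequality $\Var G(Y)\le\alpha\,\E|\nabla G(Y)|^2$ holds for $C^1$ functions $G$. Summing over components, it also holds for vector-valued $G$.
\end{itemize}
For a probability measure $\nu$, $q\ge0$, and $h\in\R^n$, let $\nu^{q,h}$ be the probability measure proportional to
$e^{\langle h,x\rangle-q|x|^2/2}\nu(dx)$, whenever the latter has finite mass.
Differentiation gives the well-known identity
\begin{equation}\label{2.1}
-\nabla^2\log(\nu*\gamma_s)(y)=\frac1sI-\frac1{s^2}\Cov\big(\nu^{1/s,\,y/s}\big).
\end{equation}
\begin{definition}
Let $p,r>0$. We write $\nu\in\K(p,r)$ if $\int e^{\langle h,x\rangle}d\nu<\infty$ for all $h\in\R^n$ and
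$$
\Cov(\nu^{q,h})\le\frac1{p+q}I\qquad\mbox{for all $q\in[0,r]$ and $h\in\R^n$}.
$$
\end{definition}
If $\nu\in\K(p,r)$ and $0\le q<r$, then $\nu^{q,h}\in\K(p+q,r-q)$.
If $X$ has its law in $\K(p,r)$, then $X/\sqrt\tau$ has its law in $\K(\tau p,\tau r)$.

\begin{lemma}\label{L1}
\begin{itemize}
\item[{\rm(1)}] Assume that $-\nabla^2\log(\mu*\gamma_\theta)\ge(\theta+\alpha)^{-1}I$ in $\R^n$, where $\theta>0$ and $\alpha\in(0,\infty]$.
Then $\mu^{q,h}\in\K(q+\alpha^{-1},\theta^{-1}-q)$ for $0<q<\theta^{-1}$ and $h\in\R^n$.
\item[{\rm(2)}] If $X$ has its law in $\K(p,r)$ and $0<b^2\le r$, then $bX+Z$ satisfies the Poincar\'e inequality with constant $1+b^2/p$.
\end{itemize}
\end{lemma}
\pf{Proof}
By \eqref{2.1}, the inequality $-\nabla^2\log(\mu*\gamma_s)\ge(s+\alpha)^{-1}I$ in $\R^n$ is equivalent to
\begin{equation}\label{2.2}
\Cov(\mu^{1/s,h})\le(s^{-1}+\alpha^{-1})^{-1}I\qquad\mbox{for all $h\in\R^n$}.
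\end{equation}
By (P2) it holds for every $s\ge\theta$. This proves (1).
In (2), if $e^{-U}$ is the density of $bX+Z$, then $\nabla^2U\ge(1-b^2/(p+b^2))I$ by \eqref{2.1}. Now apply (P3).
\qed

\subsection{A one-particle estimate}
Let $X$ have its law in $\K(p,1)$, where $p\ge1$. For a square integrable function $g=g(X)$, set
$$
c(g):=\Cov(g,X)\in\R^n,\qquad\sigma(g):=\Var g-p|c(g)|^2.
$$
Since $\Cov X\le p^{-1}I$, we have $\sigma(g)\ge0$. Completing a square gives
\begin{equation}\label{2.3}
\sigma(g)=\min_{b\in\R^n}\Big\{\Var(g-\langle b,X\rangle)+\big\langle b,(p^{-1}I-\Cov X)b\big\rangle\Big\}.
\end{equation}
The next lemma is an approximate Gaussian integration by parts, whose error is controlled by the deficit $\sigma(g)$.
\begin{lemma}\label{L2}
Let $Y=X+Z$, and let $G\in C^2(\R^n)$ have bounded second derivatives. Then
\begin{equation}\label{2.4}
\big|\Cov(g(X),G(Y))-\langle c(g),\E\nabla G(Y)\rangle\big|^2\le2\,\sigma(g)\Var\nabla G(Y).
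\end{equation}
Furthermore, the matrix $B(g):=\E[(g-\E g)(X-\E X)\otimes(X-\E X)]$ satisfies
\begin{equation}\label{2.5}
|B(g)|^2\le16\,\sigma(g).
\end{equation}
\end{lemma}
\pf{Proof}
Let $H\in C^2(\R^n)$ have bounded second derivatives, and put $m=\E\nabla H(Y)$.
Bessel's inequality and Gaussian integration by parts give
$$
\Var H(x+Z)\ge|\E[ZH(x+Z)]|^2=|\E\nabla H(x+Z)|^2.
$$
Hence $\E\Var(H(Y)\,|\,X)\ge|m|^2$. On the other hand, Lemma~\ref{L1}~(2) gives
$\Var H(Y)\le(1+p^{-1})(|m|^2+\Var\nabla H(Y))$. Subtracting, we obtain
\begin{equation}\label{2.6}
\Var\E[H(Y)\,|\,X]\le p^{-1}|m|^2+2\Var\nabla H(Y).
\end{equation}
For $\lambda\in\R$, take
$$
H(y)=\lambda\big(G(y)-\langle\E\nabla G(Y),y\rangle\big)+p\langle c(g),y\rangle,
$$
so that $m=p\,c(g)$. Let $\Xi$ be the number inside the absolute value in \eqref{2.4}. By \eqref{2.6},
$$
2\lambda\Xi+2p|c(g)|^2=2\Cov\big(g,\E[H(Y)\,|\,X]\big)\le\Var g+p|c(g)|^2+2\lambda^2\Var\nabla G(Y).
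$$
Thus $2\lambda\Xi\le\sigma(g)+2\lambda^2\Var\nabla G(Y)$ for all $\lambda$, which is \eqref{2.4}.

Finally, take $G(y)=\langle B(g)(y-\E X),y-\E X\rangle$.
Then $\E\nabla G(Y)=0$ and $\Cov(g,G(Y))=|B(g)|^2$.
Since $\Cov Y\le2I$, we also have $\Var\nabla G(Y)\le8|B(g)|^2$. Hence \eqref{2.5} follows from \eqref{2.4}.
\qed

\section{Covariance inequalities for repulsive particles}
\subsection{Two particles}
In this subsection $(X_1,X_2)$ is a square integrable random vector whose law is proportional to
\begin{equation}\label{3.1}
e^{-\eps\langle x_1,x_2\rangle}\nu_1(dx_1)\nu_2(dx_2),\qquad\nu_i\in\K(p_i,2),\quad p_i\ge1,\quad0<\eps\le\tfrac17.
\end{equation}
Given $X_2$, the law of $X_1$ is $\nu_1^{0,-\eps X_2}\in\K(p_1,2)$, and the same holds with the indices exchanged.
Let $\E_i$ denote integration in the $i$-th particle, that is, $\E_1=\E[\,\cdot\,|\,X_2]$ and $\E_2=\E[\,\cdot\,|\,X_1]$.
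For a square integrable $f=f(X_1,X_2)$, set
\begin{gather*}
L_if:=f-\E_if,\qquad c_i(f):=\E_i[(L_if)X_i],\qquad\bar c_i(f):=\E\,c_i(f),\\
S_i(f):=\big(\|L_if\|^2-p_i|\bar c_i(f)|^2\big)^{1/2}.
\end{gather*}
Let $\sigma_i(f):=\E_i|L_if|^2-p_i|c_i(f)|^2\ge0$ be the deficit of Section~2.2 for the conditional law of $X_i$. Then
\begin{equation}\label{3.2}
S_i(f)^2=\E\,\sigma_i(f)+p_i\Var c_i(f).
\end{equation}
The goal of this subsection is the following inequality.
\begin{proposition}\label{P1}
Assume \eqref{3.1}. For every square integrable $f$,
$$
(L_1f,L_2f)\ge\eps\,\E\langle c_1(f),c_2(f)\rangle-40\,\eps^2S_1(f)S_2(f).
$$
\end{proposition}

We introduce the auxiliary variable
$$
Y:=X_2-\eps X_1+Z.
$$
The law of $(X_1,X_2,Y)$ is proportional to
$$
\exp\Big(-\eps\langle x_1,y\rangle-\frac{\eps^2}2|x_1|^2-\frac12|y-x_2|^2\Big)\nu_1(dx_1)\nu_2(dx_2)\,dy,
$$
since the terms containing $\langle x_1,x_2\rangle$ cancel.
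Hence, given $Y=y$, the particles $X_1$ and $X_2$ are independent, with laws $\nu_1^{\eps^2,-\eps y}$ and $\nu_2^{1,y}$.
Conditional expectations given $Y=y$ or $X_2=x_2$ are defined for all $y$ and $x_2$ by these explicit laws.
If $e^{-U}$ is the density of $Y$, then
$$
\nabla^2U(y)=I-\eps^2\Cov\big(\nu_1^{\eps^2,-\eps y}\big)-\Cov\big(\nu_2^{1,y}\big)\ge\Big(\frac12-\eps^2\Big)I\ge\frac13I.
$$
By (P3),
\begin{equation}\label{3.3}
\Var G(Y)\le3\,\E|\nabla G(Y)|^2.
\end{equation}

\begin{lemma}\label{L3}
For square integrable functions $g_1=g_1(X_1)$ and $g_2=g_2(X_2)$, both scalar or both with values in $\R^n$,
$$
\big|\E\langle g_1-\E g_1,g_2-\E g_2\rangle\big|\le2\eps\,(\Var g_1)^{1/2}(\Var g_2)^{1/2}.
$$
\end{lemma}
\pf{Proof}
It suffices to treat bounded scalar functions.
The gradient of $y\mapsto\E[g_1\,|\,Y=y]$ is $-\eps\Cov(g_1,X_1\,|\,Y=y)$.
Its squared length is at most $\eps^2\Var(g_1\,|\,Y=y)$.
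By \eqref{3.3}, $\Var\E[g_1\,|\,Y]\le3\eps^2\Var g_1$.
Conditional independence gives $\Cov(g_1,g_2)=\Cov(\E[g_1\,|\,Y],g_2)$, and the lemma follows.
\qed

To first order, $\E_1g_1$ is an affine function of $X_2$. The next lemma describes the remainder.
\begin{lemma}\label{L4}
Let $g=g(X_1)$ be bounded. Write $\bar c=\bar c_1(g)$ and $S=S_1(g)$, and define
$$
\rho:=\E_1g+\eps\langle\bar c,X_2\rangle,\qquad
G(y):=\E\big[g+\eps^2\langle\bar c,X_1\rangle\,\big|\,Y=y\big]+\eps\langle\bar c,y\rangle.
$$
Then $G$ is smooth with bounded first and second derivatives, and
\begin{gather}
\rho=\E[G(Y)\,|\,X_2],\qquad\E\nabla G(Y)=\eps\,\E\big[(G(Y)-\rho)X_1\big],\label{3.4}\\
\|\nabla G(Y)\|\le11\,\eps^2S,\qquad\Var\rho\le\Var G(Y)\le400\,\eps^4S^2.\label{3.5}
\end{gather}
\end{lemma}
\pf{Proof}
Write $p=p_1$, $\tilde g=g+\eps^2\langle\bar c,X_1\rangle$, and $\Sigma_y=\Cov(X_1\,|\,Y=y)$.
The law of $X_1$ given $Y=y$ belongs to $\K(p+\eps^2,1)$.
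Let $\sigma_y$ and $B_y$ be the quantities of Section~2.2 for this law, with $p+\eps^2$ in place of $p$.
Differentiating in $y$, we find
\begin{equation}\label{3.6}
\nabla G(y)=\eps\bar c-\eps\Cov(\tilde g,X_1\,|\,Y=y),\qquad\nabla^2G(y)=\eps^2B_y(\tilde g).
\end{equation}
Both are bounded, by \eqref{2.5} and the boundedness of $\Var(\tilde g\,|\,Y=y)$.
\smallskip

\noindent\underline{Step 1.} We prove \eqref{3.4}.
Since $X_1$ and $X_2$ are independent given $Y$, and $\E[Y\,|\,X_2]=X_2-\eps\E_1X_1$, we have
$$
\E[G(Y)\,|\,X_2]=\E_1g+\eps^2\langle\bar c,\E_1X_1\rangle+\eps\langle\bar c,X_2-\eps\E_1X_1\rangle=\rho.
$$
This computation is valid for every value $x_2\in\R^n$ of $X_2$. Thus
$$
\rho(x_2)=\int\E\,G(x_2-\eps x_1+Z)\,\nu_1^{0,-\eps x_2}(dx_1),\qquad x_2\in\R^n.
$$
Differentiation gives $\nabla\rho=\E[\nabla G(Y)\,|\,X_2]-\eps\Cov(G(Y),X_1\,|\,X_2)$.
On the other hand, the definition of $\rho$ gives $\nabla\rho=-\eps c_1(g)+\eps\bar c$, which has mean zero.
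This proves \eqref{3.4}.
\smallskip

\noindent\underline{Step 2.} We show that
\begin{equation}\label{3.7}
\E\,\sigma_Y(\tilde g)\le2S^2.
\end{equation}
Put $\bar\Sigma=\E\Cov(X_1\,|\,X_2)\le p^{-1}I$. Expanding the square, we see that
\begin{equation}\label{3.8}
S^2=\|L_1(g-p\langle\bar c,X_1\rangle)\|^2+p^2\langle\bar c,(p^{-1}I-\bar\Sigma)\bar c\rangle.
\end{equation}
By \eqref{2.3} with $b=(p+\eps^2)\bar c$,
\begin{equation}\label{3.9}
\sigma_y(\tilde g)\le\Var\big(g-p\langle\bar c,X_1\rangle\,\big|\,Y=y\big)
+(p+\eps^2)^2\Big\langle\bar c,\Big(\frac1{p+\eps^2}I-\Sigma_y\Big)\bar c\Big\rangle.
\end{equation}
For functions of $X_1$, conditioning on $Y$ is the same as conditioning on $(Y,X_2)$.
So the mean of the first term in \eqref{3.9} is at most the first term in \eqref{3.8}.

For the second term, fix $v\in\R^n$. The function $y\mapsto\E[\langle v,X_1\rangle\,|\,Y=y]$ has gradient $-\eps\Sigma_yv$, and
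$|\Sigma_yv|^2\le(p+\eps^2)^{-1}\langle v,\Sigma_yv\rangle$.
Given $X_2$, the variable $Y=X_2-(\eps X_1-Z)$ satisfies the Poincar\'e inequality with constant $1+\eps^2/p$, by Lemma~\ref{L1}~(2).
The law of total variance therefore gives
$$
\Var(\langle v,X_1\rangle\,|\,X_2)\le\Big(1+\frac{\eps^2}p\Big)\E\big[\langle v,\Sigma_Yv\rangle\,\big|\,X_2\big].
$$
Hence $\bar\Sigma\le(1+\eps^2/p)\,\E\Sigma_Y$, that is,
$$
\frac1{p+\eps^2}I-\E\Sigma_Y\le\frac p{p+\eps^2}\big(p^{-1}I-\bar\Sigma\big).
$$
Since $p(p+\eps^2)\le2p^2$, the mean of the second term in \eqref{3.9} is at most twice the second term in \eqref{3.8}.
This proves \eqref{3.7}.
\smallskip

\noindent\underline{Step 3.}
By \eqref{3.3}, \eqref{3.6}, \eqref{2.5}, and \eqref{3.7},
$$
\Var\nabla G(Y)\le3\,\E|\nabla^2G(Y)|^2\le96\,\eps^4S^2.
$$
Since $\Cov(X_1\,|\,X_2)\le I$, it follows from \eqref{3.4} and \eqref{3.3} that
$$
|\E\nabla G(Y)|^2\le\eps^2\Var G(Y)\le3\eps^2\|\nabla G(Y)\|^2.
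$$
Adding the two estimates gives $(1-3\eps^2)\|\nabla G(Y)\|^2\le96\,\eps^4S^2$.
As $\eps\le1/7$, this proves the first inequality in \eqref{3.5}. The others follow from \eqref{3.4} and \eqref{3.3}.
\qed

\begin{lemma}\label{L5}
For square integrable functions $g_1=g_1(X_1)$ and $g_2=g_2(X_2)$,
$$
\big|(L_1g_1,L_2g_2)-\eps\langle\bar c_1(g_1),\bar c_2(g_2)\rangle\big|\le36\,\eps^2S_1(g_1)S_2(g_2).
$$
\end{lemma}
\pf{Proof}
Both sides are continuous in $L^2$, so we may assume that $g_1$ and $g_2$ are bounded.
Write $\bar c_i=\bar c_i(g_i)$ and $S_i=S_i(g_i)$.
Let $\rho_1$ and $G=G(Y)$ be given by Lemma~\ref{L4} for $g_1$.
Set $\rho_2:=\E_2g_2+\eps\langle\bar c_2,X_1\rangle$.
Lemma~\ref{L4} with the particles exchanged gives $\Var\rho_2\le400\,\eps^4S_2^2$.

Since $L_2g_2$ is orthogonal to all functions of $X_1$,
$$
(L_1g_1,L_2g_2)=-(\E_1g_1,L_2g_2)=\eps\langle\bar c_1,\bar c_2\rangle-(\rho_1,L_2g_2).
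$$
By \eqref{3.4}, $G-\rho_1$ is orthogonal to all functions of $X_2$. Hence
$$
(\rho_1,L_2g_2)=(G,L_2g_2)+(G-\rho_1,\E_2g_2)=:J_1+J_2.
$$
We have $J_1=\E\Cov(g_2,G\,|\,X_1)$.
Given $X_1=x_1$, the variable $G$ equals $G(X_2+Z-\eps x_1)$, so \eqref{2.4} applies to the conditional law of $X_2$.
By the Cauchy--Schwarz inequality, \eqref{3.2}, and \eqref{3.5},
\begin{align*}
|J_1-\langle\bar c_2,\E\nabla G(Y)\rangle|
&\le\big|J_1-\E\langle c_2(g_2),\nabla G(Y)\rangle\big|+\big|\E\langle c_2(g_2)-\bar c_2,\nabla G(Y)\rangle\big|\\
&\le(\sqrt2+1)\,S_2\,\|\nabla G(Y)\|\le27\,\eps^2S_1S_2.
\end{align*}
In $J_2$ we insert $\E_2g_2=\rho_2-\eps\langle\bar c_2,X_1\rangle$ and use the second identity in \eqref{3.4}. This gives
$$
|J_2+\langle\bar c_2,\E\nabla G(Y)\rangle|=|(G-\rho_1,\rho_2)|\le400\,\eps^4S_1S_2\le9\,\eps^2S_1S_2.
$$
The terms $\langle\bar c_2,\E\nabla G(Y)\rangle$ cancel in $J_1+J_2$, and the lemma follows.
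\qed

\pf{Proof of Proposition~\ref{P1}}
By Lemma~\ref{L3}, the functions of the form $g_1(X_1)+g_2(X_2)$ form a closed subspace of $L^2$.
Write $f=g_1+g_2+f_0$, with $f_0$ orthogonal to this subspace.
Then $\E_if_0=0$ and $L_if=L_ig_i+f_0$. Moreover, $f_0$ is orthogonal to $L_ig_i$ and to the components of $X_i$. Consequently,
$$
(L_1f,L_2f)=(L_1g_1,L_2g_2)+\|f_0\|^2,\quad\bar c_i(f)=\bar c_i(g_i),\quad S_i(f)^2=S_i(g_i)^2+\|f_0\|^2.
$$
Lemma~\ref{L5} now gives
$$
(L_1f,L_2f)\ge\eps\langle\bar c_1(f),\bar c_2(f)\rangle-36\,\eps^2S_1(f)S_2(f).
$$
Finally, $c_1(f)$ is a function of $X_2$ and $c_2(f)$ is a function of $X_1$. By Lemma~\ref{L3} and \eqref{3.2},
$$
\big|\E\langle c_1(f),c_2(f)\rangle-\langle\bar c_1(f),\bar c_2(f)\rangle\big|\le2\eps\,S_1(f)S_2(f).
$$
The last two estimates prove the proposition.
\qed

\subsection{$N$ particles}
\begin{proposition}\label{P2}
For $i=1,\dots,N$, let $\tau_i>0$, $q_i\ge1/\tau_i$, and $\nu_i\in\K(q_i,3/\tau_i)$.
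Let $s\ge7(\sum_i\tau_i^2)^{1/2}$, and let $X=(X_1,\dots,X_N)$ have the law proportional to
\begin{equation}\label{3.10}
\exp\Big(-\frac1{2s}\Big|\sum_{i=1}^Nx_i\Big|^2\Big)\prod_{i=1}^N\nu_i(dx_i).
\end{equation}
Then $\Cov X\le Q^{-1}$, where $Q$ is the symmetric matrix on $\R^{nN}$ defined by
$$
\langle x,Qx\rangle=\sum_{i=1}^Nq_i|x_i|^2+\frac1s\Big|\sum_{i=1}^Nx_i\Big|^2.
$$
\end{proposition}
\pf{Proof}
Let $\E_i$ be the conditional expectation given all particles except $X_i$. Put $L_i=I-\E_i$, $L=\sum_iL_i$, and $p_i=q_i+1/s$.
For $f\in L^2$, set
$$
c_i=\E_i[(L_if)X_i],\qquad\bar c_i=\E c_i,\qquad S_i=\big(\|L_if\|^2-p_i|\bar c_i|^2\big)^{1/2}.
$$
Since $\tau_i\le s$, every measure $\nu_i^{1/s,h}$ belongs to $\K(p_i,2/\tau_i)$.
The conditional law of $X_i$ given the other particles is of this form. As in \eqref{3.2}, it follows that
\begin{equation}\label{3.11}
\Var c_i\le p_i^{-1}S_i^2\le\tau_iS_i^2.
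\end{equation}

\noindent\underline{Step 1.}
Fix $i\ne j$ and condition on all particles except $X_i$ and $X_j$.
The conditional law of this pair is proportional to
$$
e^{-\langle x_i,x_j\rangle/s}\,\nu_i^{1/s,h}(dx_i)\,\nu_j^{1/s,h}(dx_j),\qquad h=-\frac1s\sum_{k\ne i,j}X_k.
$$
Thus $(X_i/\sqrt{\tau_i},X_j/\sqrt{\tau_j})$ satisfies \eqref{3.1}, with parameters $\tau_ip_i\ge1$, $\tau_jp_j\ge1$, and $\eps=\sqrt{\tau_i\tau_j}/s\le1/7$.
This rescaling divides $c_i$ by $\sqrt{\tau_i}$ and does not change the deficits.
The squared deficit of particle $i$ in the conditioned system is
$$
\E\big[|L_if|^2\,\big|\,(X_k)_{k\ne i,j}\big]-p_i\big|\E[c_i\,|\,(X_k)_{k\ne i,j}]\big|^2.
$$
By Jensen's inequality its mean is at most $S_i^2$.
We apply Proposition~\ref{P1}, take expectations, and use the Cauchy--Schwarz inequality. This yields
\begin{equation}\label{3.12}
(L_if,L_jf)\ge\frac1s\,\E\langle c_i,c_j\rangle-\frac{40\,\tau_i\tau_j}{s^2}S_iS_j.
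\end{equation}

\noindent\underline{Step 2.}
By Jensen's inequality and \eqref{3.11},
$$
\sum_{i\ne j}\E\langle c_i,c_j\rangle=\E\Big|\sum_ic_i\Big|^2-\sum_i\E|c_i|^2\ge\Big|\sum_i\bar c_i\Big|^2-\sum_i\big(|\bar c_i|^2+\tau_iS_i^2\big).
$$
We also have $\sum_{i\ne j}\tau_i\tau_jS_iS_j\le(\sum_i\tau_i^2)(\sum_iS_i^2)$.
Summing \eqref{3.12} over $i\ne j$ and adding the terms $\|L_if\|^2=S_i^2+p_i|\bar c_i|^2$, we obtain
\begin{equation}\label{3.13}
\|Lf\|^2\ge\sum_iq_i|\bar c_i|^2+\frac1s\Big|\sum_i\bar c_i\Big|^2+\Big(1-\frac17-\frac{40}{49}\Big)\sum_iS_i^2\ge\langle\bar c,Q\bar c\rangle,
\end{equation}
where $\bar c=(\bar c_1,\dots,\bar c_N)$.
\smallskip

\noindent\underline{Step 3.}
Since $\E[(L_jf)X_i]=0$ for $j\ne i$, we have $\bar c=\E[(Lf)X]$. So \eqref{3.13} says that
\begin{equation}\label{3.14}
\big\langle\E[wX],Q\,\E[wX]\big\rangle\le\|w\|^2
\end{equation}
for every $w$ in the range of $L$.
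The operator $L$ is a sum of orthogonal projections, so it is bounded and self-adjoint, and $Lf=0$ only if $L_if=0$ for all $i$.
As the law \eqref{3.10} is equivalent to a product measure, such an $f$ is constant.
Hence the range of $L$ is dense in the space of functions with mean zero, and \eqref{3.14} holds on that space.
For $w=\langle b,X-\E X\rangle$ with $b\in\R^{nN}$ we conclude that
$$
\|w\|^2=\langle b,\E[wX]\rangle\le\langle b,Q^{-1}b\rangle^{1/2}\|w\|.
$$
Therefore $\Var\langle b,X\rangle\le\langle b,Q^{-1}b\rangle$.
\qed

\section{Eventual log-concavity of convolutions}
\subsection{Proof of Theorem~\ref{T1}}
Assume \eqref{1.4}, and let $t\ge28(\sum_it_i^2)^{1/2}$. Put
$$
s=2t,\qquad\tau_i=8t_i,\qquad q_i=\tau_i^{-1}+\alpha_i^{-1},\qquad A=s+\sum_i\alpha_i\in(0,\infty].
$$
Then $s\ge7(\sum_i\tau_i^2)^{1/2}$. For $z=(z_1,\dots,z_N)\in\R^{nN}$ and $y\in\R^n$, define
$$
\Phi(z,y):=\int\gamma_s\Big(y-\sum_ix_i\Big)\prod_i\gamma_{\tau_i}(z_i-x_i)\,\mu_i(dx_i).
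$$
This function is smooth and positive, and
\begin{equation}\label{4.1}
\int_{\R^{nN}}\Phi(z,y)\,dz=e^{t\Delta}(\mu_1*\dots*\mu_N)(y).
\end{equation}
Fix $(z,y)$, and let $X$ have the law obtained by normalizing the integrand in the definition of $\Phi$.
This is the law \eqref{3.10} with $\nu_i=\mu_i^{1/\tau_i,h_i}$ and $h_i=z_i/\tau_i+y/s$.
Lemma~\ref{L1}~(1) with $\theta=2t_i=\tau_i/4$ shows that $\nu_i\in\K(q_i,3/\tau_i)$. Thus Proposition~\ref{P2} applies.

Take a direction $(\eta,\zeta)\in\R^{nN}\times\R^n$, and put $b_i=\eta_i/\tau_i+\zeta/s$. Proposition~\ref{P2} gives
$$
\Var\langle b,X\rangle\le\langle b,Q^{-1}b\rangle=\max_{x\in\R^{nN}}\big\{2\langle b,x\rangle-\langle x,Qx\rangle\big\}.
$$
Hence the second derivative of $-\log\Phi$ in the direction $(\eta,\zeta)$ satisfies
\begin{align*}
-\partial_{(\eta,\zeta)}^2\log\Phi&=\sum_i\frac{|\eta_i|^2}{\tau_i}+\frac{|\zeta|^2}s-\Var\langle b,X\rangle\\
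&\ge\min_x\Big\{\sum_i\frac{|x_i|^2}{\alpha_i}+\sum_i\frac{|\eta_i-x_i|^2}{\tau_i}+\frac1s\Big|\zeta-\sum_ix_i\Big|^2\Big\}\ge\frac{|\zeta|^2}A.
\end{align*}
The last step is the Cauchy--Schwarz inequality.
So $e^{|y|^2/2A}\Phi(z,y)$ is log-concave in $(z,y)$. By (P1) and \eqref{4.1} we obtain \eqref{1.5}.

To prove \eqref{1.3}, we may assume that all $T[\mu_i]$ are finite.
Then \eqref{1.4} holds with $\alpha_i=\infty$ and any $t_i>T[\mu_i]$. Letting $t_i\to T[\mu_i]$ completes the proof.
\qed

\subsection{Proofs of Theorem~\ref{T2} and Corollary~\ref{C1}}
If $\mu$ has all exponential moments and $k\in\R^n$, then \eqref{1.1} gives
\begin{equation}\label{4.2}
e^{\langle k,x\rangle}(e^{t\Delta}\mu)(x)=e^{t|k|^2}\Big(\int e^{\langle k,y\rangle}\mu(dy)\Big)(e^{t\Delta}\mu^{0,k})(x-2tk).
\end{equation}
In particular $T[\mu^{0,k}]=T[\mu]$. Note also that $(\mu*\nu)^{0,k}=\mu^{0,k}*\nu^{0,k}$.

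The main examples are mixtures of a point mass and a narrow Gaussian. For $\theta>0$, set
$$
m_{n,\theta}:=\tfrac12\delta_0+\tfrac12\gamma_{\theta/\sqrt n}\qquad\mbox{on $\R^n$}.
$$
\begin{lemma}\label{L6}
If $n\ge16$, then $T[m_{n,\theta}]\le\theta/2$.
\end{lemma}
\pf{Proof}
By scaling we may take $\theta=1$. Put $v=n^{-1/2}\le1/4$ and $d=v/(1+v)$.
We must show that $u=\frac12(\gamma_1+\gamma_{1+v})$ is log-concave. Set
$$
w=\frac{\gamma_{1+v}}{2u},\qquad\ell=\log\frac w{1-w}=\frac d2|x|^2-\frac n2\log(1+v).
$$
Direct differentiation gives
$$
\nabla^2\log u=-\Big(1-w+\frac w{1+v}\Big)I+w(1-w)\,d^2\,x\otimes x.
$$
We have $d^2|x|^2=d(2\ell+n\log(1+v))\le2v|\ell|+1$ and $w(1-w)\le\min\{1/4,e^{-|\ell|}\}$.
Hence $w(1-w)d^2|x|^2\le v+1/4<1/(1+v)$, and $u$ is log-concave.
\qed

\begin{lemma}\label{L7}
There is $\delta\in(0,1/4)$ with the following property.
Let $\theta_1,\dots,\theta_N>0$ satisfy $\max_i\theta_i\le\delta(\sum_i\theta_i^2)^{1/2}$, and put $s=\frac14(\sum_i\theta_i^2)^{1/2}$.
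Then $m_{n,\theta_1}*\dots*m_{n,\theta_N}*\gamma_s$ is not log-concave for all large $n$.
\end{lemma}
\pf{Proof}
Let $W=\frac12\sum_i\theta_i\epsilon_i$, where the $\epsilon_i$ are independent uniform signs.
Then $W/s$ is symmetric with variance $4$.
By Lindeberg's theorem, it converges in law to $N(0,4)$ as $\max_i\theta_i/s\to0$.
Reweighting $N(0,4)$ by $e^{-w^2/4}$ gives a Gaussian of variance $4/3>1$.
So we can fix $\delta$ such that the hypothesis implies
\begin{equation}\label{4.3}
\omega:=\frac{\E[W^2e^{-W^2/4s^2}]}{\E[e^{-W^2/4s^2}]}>s^2.
\end{equation}
Now fix the $\theta_i$ and let $n\to\infty$. The function in the lemma is $u(x)=\E\gamma_V(x)$, where
$$
V=s_n+\frac W{\sqrt n},\qquad s_n=s+\frac1{2\sqrt n}\sum_i\theta_i.
$$
Let $\E^x$ and $\Var^x$ refer to the law of $V$ reweighted by $\gamma_V(x)$. Then
$$
\partial_1^2\log u(x)=x_1^2\Var^x(1/V)-\E^x(1/V).
$$
Take $x=\sqrt{ns_n}\,e_1$. The variable $W$ takes finitely many values, and for each of them
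$$
\frac{\gamma_V(x)}{\gamma_{s_n}(x)}=\exp\Big(-\frac n2\Big(\log\frac V{s_n}+\frac{s_n}V-1\Big)\Big)\to e^{-W^2/4s^2},
\qquad\sqrt n\Big(\frac1V-\frac1{s_n}\Big)\to-\frac W{s^2}.
$$
Therefore $\partial_1^2\log u(x)\to\omega/s^3-1/s$, which is positive by \eqref{4.3}.
\qed

\pf{Proof of Theorem~\ref{T2}}
Let $\delta$ be as in Lemma~\ref{L7}, and put $t_*=(\sum_it_i^2)^{1/2}$. We prove the theorem with $c=\delta$.

If $\max_it_i\le\delta t_*$, take $\mu_i=m_{n,2t_i}$ with $n$ large.
Lemmas~\ref{L6} and \ref{L7} show that $T[\mu_i]\le t_i$ and that the heat flow of $\mu_1*\dots*\mu_N$ is not log-concave at time $t_*/4$.
If instead $t_j>\delta t_*$ for some $j$, take $n=1$, $\mu_j=\frac12(\delta_{-R}+\delta_R)$ with $R^2=2t_j$, and $\mu_i=\delta_0$ for $i\ne j$.
Then $T[\mu_j]=t_j$ by \eqref{2.1}.

In both cases $u=e^{\delta t_*\Delta}(\mu_1*\dots*\mu_N)$ is not log-concave.
Choose a point $x_0$ and a direction $e$ with $\partial_e^2\log u(x_0)>0$, and set $k=-\nabla\log u(x_0)$.
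On the line $x_0+\R e$, the function $e^{\langle k,x\rangle}u(x)$ has a strict local minimum at $x_0$. So it is not quasi-concave.
By \eqref{4.2}, the measures $\mu_i^{0,k}$ have all the required properties.
\qed

\pf{Proof of Corollary~\ref{C1}}
By \eqref{1.3}, $T[\mu^{*N}]\le28\sqrt N\,T[\mu]$. Assertion (1) follows by scaling.
Assertion (2) follows from $f^{*N}=e^{N\tau\Delta}\mu^{*N}$.
For (3), let $N\ge\delta^{-2}$ and apply Lemmas~\ref{L6} and \ref{L7} to $\nu=m_{n,2}$ with $n$ large.
\qed

\section{Eventual $F$-concavity of convolutions}
\pf{Proof of Theorem~\ref{T3}}
Let $\mu=\mu_1*\dots*\mu_N$, $u=e^{t\Delta}\mu$, and $v=-\log(u/a)$.
If $u<a$ in $\R^n$, then $F(u)={\mathcal F}(v)$ and ${\mathcal F}'<0$. As in \cite[Section~3]{I}, $u$ is then $F$-concave if and only if
\begin{equation}\label{5.1}
v\,\nabla^2v\ge\kappa_F(v)\,\nabla v\otimes\nabla v\qquad\mbox{in $\R^n$}.
\end{equation}

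\noindent\underline{Step 1.} We prove the upper bound.
Let $\kappa<1/2$ and $\tau>\kappa/(1-2\kappa)$, so that $\tau/(2\tau+1)>\kappa$. Choose $\eta\in(0,1)$ such that
$$
\kappa':=\frac\tau{2\tau+(1-\eta)^{-1}}>\kappa.
$$
Every tilt of $\mu_i$ has covariance at most $R^2I$.
By \eqref{2.2}, hypothesis \eqref{1.4} holds with $2t_i=R^2/\eta$ and $\alpha_i=R^2/(1-\eta)$.
If $N$ is large and $t\ge\tau NR^2$, then Theorem~\ref{T1} applies and gives
\begin{equation}\label{5.2}
t\,\nabla^2v\ge\frac t{2t+NR^2/(1-\eta)}I\ge\kappa'I.
\end{equation}
Fix $x$, and let $P=\int e^{-|x-y|^2/4t}\mu(dy)$.
Let $\bar y$ be the mean of the probability measure $\pi(dy)=P^{-1}e^{-|x-y|^2/4t}\mu(dy)$. Then $\nabla v(x)=(x-\bar y)/2t$.
By Jensen's inequality,
$$
P^{-1}=\int e^{|x-y|^2/4t}\pi(dy)\ge e^{t|\nabla v(x)|^2}.
$$
Hence $v\ge\log a+\frac n2\log(4\pi t)+t|\nabla v|^2$.
For $N$ larger than a number independent of $n$, it follows that $v>0$, $\kappa_F(v)\le\kappa'$, and $v\ge t|\nabla v|^2$ in $\R^n$.
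Together with \eqref{5.2}, these inequalities imply \eqref{5.1}. Thus $T_F(N,n)\le\tau NR^2$.
\smallskip

\noindent\underline{Step 2.} We prove the lower bound. We may assume that $\kappa>0$.
Let $\tau>0$ and $\kappa'$ satisfy $\tau/(2\tau+1)<\kappa'<\kappa$, and put $t=\tau NR^2$.
Set $\nu=\frac12(\delta_{Re_1}+\delta_{-Re_1})$ and $u_0=e^{t\Delta}\nu^{*N}$.
The function $u_0$ is even. By Fourier inversion,
$$
\omega_N:=-\partial_1^2\log u_0(0)=\frac{\int_\R\xi^2e^{-t\xi^2}\cos^N(R\xi)\,d\xi}{\int_\R e^{-t\xi^2}\cos^N(R\xi)\,d\xi}.
$$
This number does not depend on $n$.
The substitution $\xi=\zeta/(R\sqrt N)$ and dominated convergence show that $t\omega_N\to\tau/(2\tau+1)$.
Fix any $N$ so large that $t\omega_N<\kappa'$.

For $\lambda>0$, take $\mu_i=\nu^{0,-\lambda e_1}$ for all $i$. By \eqref{4.2},
$$
u(x)=(\cosh R\lambda)^{-N}e^{t\lambda^2-\lambda x_1}u_0(x-2t\lambda e_1).
$$
At the point $x=2t\lambda e_1$ we therefore have, as $\lambda\to\infty$,
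$$
v=t\lambda^2+O(\lambda),\qquad\partial_1v=\lambda,\qquad\partial_1^2v=\omega_N.
$$
This value of $v$ depends continuously on $\lambda$ and tends to infinity.
So there are arbitrarily large $\lambda$ with $\kappa_F(v)>\kappa'$. For such $\lambda$,
$$
v\,\partial_1^2v-\kappa_F(v)(\partial_1v)^2\le(t\omega_N-\kappa')\lambda^2+O(\lambda)<0.
$$
Hence $u$ is not $F$-concave, and $T_F(N,n)\ge\tau NR^2$.
This argument applies to every $\tau<\kappa/(1-2\kappa)$ if $\kappa<1/2$, and to every $\tau>0$ if $\kappa\ge1/2$.
The proof is complete.
\qed

\begin{thebibliography}{99}
\bibitem{BGMZ} J.-B. Bardet, N. Gozlan, F. Malrieu, and P.-A. Zitt, {\it Functional inequalities for Gaussian convolutions of compactly supported measures: explicit bounds and dimension dependence}, Bernoulli {\bf 24} (2018), 333--353.
\bibitem{BB} R. Bauerschmidt and T. Bodineau, {\it A very simple proof of the LSI for high temperature spin systems}, J. Funct. Anal. {\bf 276} (2019), 2582--2588.
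\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, {\it Spectral gap estimates for interacting particle systems via a Bochner-type identity}, J. Funct. Anal. {\bf 232} (2006), 222--258.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, {\it On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. {\bf 22} (1976), 366--389.
\bibitem{BP} G. Brigati and F. Pedrotti, {\it Heat flow, log-concavity, and Lipschitz transport maps}, arXiv:2404.15205.
\bibitem{C} L. A. Caffarelli, {\it Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. {\bf 214} (2000), 547--563.
\bibitem{CCE} L.-P. Chaintron, G. Conforti, and K. Eichinger, {\it Propagation of weak log-concavity along generalised heat flows via Hamilton--Jacobi equations}, arXiv:2508.07931.
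\bibitem{GOVW} N. Grunewald, F. Otto, C. Villani, and M. G. Westdickenberg, {\it A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit}, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 45} (2009), 302--351.
\bibitem{H} B. Helffer, {\it Remarks on decay of correlations and Witten Laplacians, Brascamp--Lieb inequalities and semiclassical limit}, J. Funct. Anal. {\bf 155} (1998), 571--586.
\bibitem{I} K. Ishige, {\it Eventual concavity properties of the heat flow}, arXiv preprint (2023); Math. Ann. (2024).
\bibitem{IST} K. Ishige, P. Salani, and A. Takatsu, {\it To logconcavity and beyond}, Commun. Contemp. Math. {\bf 22} (2020), 1950009.
\bibitem{L} M. Ledoux, {\it Logarithmic Sobolev inequalities for unbounded spin systems revisited}, S\'eminaire de Probabilit\'es XXXV, Lecture Notes in Math. {\bf 1755}, Springer, 2001, 167--194.
\bibitem{LPV} K.-A. Lee, A. Petrosyan, and J. L. V\'azquez, {\it Large-time geometric properties of solutions of the evolution $p$-Laplacian equation}, J. Differential Equations {\bf 229} (2006), 389--411.
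\bibitem{LV} K.-A. Lee and J. L. V\'azquez, {\it Geometrical properties of solutions of the porous medium equation for large times}, Indiana Univ. Math. J. {\bf 52} (2003), 991--1016.
\bibitem{LZ} X. Liang and Z. Zhen, {\it Whole-space eventual log-concavity and level-set geometry for the multidimensional Fisher--KPP equation}, arXiv:2610.30702.
\bibitem{MO} G. Menz and F. Otto, {\it Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential}, Ann. Probab. {\bf 41} (2013), 2182--2224.
\bibitem{MS} D. Mikulincer and Y. Sohn, {\it Fast mixing in Ising models with a negative spectral outlier via Gaussian approximation}, arXiv:2512.22803.
\bibitem{OR} A. M. Odlyzko and L. B. Richmond, {\it On the unimodality of high convolutions of discrete distributions}, Ann. Probab. {\bf 13} (1985), 299--306.
\bibitem{P} A. Pr\'ekopa, {\it On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) {\bf 34} (1973), 335--343.
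\end{thebibliography}
\end{document}
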